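\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{deft}[prop]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Uniqueness on admissible manifolds]{A short proof of uniqueness in the
Calder\'on problem on admissible manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dos Santos Ferreira, Kenig, Salo and Uhlmann proved that the
Dirichlet-to-Neumann map of an admissible manifold determines a smooth
potential. We give a short self-contained proof which needs no Pestov identity,
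no attenuated ray transform and no pseudodifferential operator. The integral
geometry is reduced to comparing the lengths of two curves. The same method
gives their theorems on conformal factors and magnetic fields.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Calder\'on's problem \cite{Cal} asks for the conductivity of a body, given the
voltages and currents observed on its surface. In dimensions $n\geq3$ a
conductivity that depends on direction amounts to a Riemannian metric
\cite{LeU}. The search for a metric in a known conformal class leads to the
following question about Schr\"odinger operators.

Let $(M,g)$ be a smooth compact Riemannian manifold with boundary, let
$q\in C^\infty(M)$ be complex valued, and put $\cL_{g,q}=-\Delta_g+q$. The
Dirichlet-to-Neumann map (DN map) is
\[
 \Lambda_{g,q}:u|_{\partial M}\mapsto\partial_\nu u|_{\partial M},
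 \qquad \cL_{g,q}u=0 \text{ in } M,
\]
where $\nu$ is the outer unit normal. Whenever a DN map appears, it is
understood that $0$ is not a Dirichlet eigenvalue. The question is whether
$\Lambda_{g,q}$ determines $q$.

Sylvester and Uhlmann \cite{SU} settled the Euclidean case by means of complex
geometrical optics solutions. Building on \cite{KSU}, Dos Santos Ferreira,
Kenig, Salo and Uhlmann \cite{DKSU} extended the result to admissible
manifolds. Their proof has three substantial parts: a Carleman estimate in
negative Sobolev norms, the inversion of an attenuated ray transform through a
Pestov identity, and a computation of the full symbol of the DN map.

Two simplifications were found later. The Carleman estimate can be obtained by
Fourier analysis \cite{KSaU,Sa}, and the attenuation can be removed by
differentiating with respect to it \cite{DKLS}. The resulting proof, the
shortest that we know of, still rests on two outside results. One is
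Mukhometov's theorem \cite{Mu} on the injectivity of the geodesic ray transform,
usually proved with the Pestov identity \cite{Sh,PSU}. The other deals with the
possible jump of $q_1-q_2$ at $\partial M$; it is either boundary determination
or the ellipticity of the normal operator of the ray transform, as in
\cite{DKS}. In other directions, the preprint \cite{OAI} announces uniqueness
for arbitrary smooth metrics by a much longer continuation argument, and
\cite{BLU} treats the linearized problem on analytic backgrounds.

Here we give a proof in which every one of these steps is carried out, and each
takes less than a page. The main saving is in the integral geometry. If $F$
integrates to zero over the geodesics of $g_0$, then minimality of geodesics
forces $F$ to have nonpositive integrals over the geodesics of
$(1+\eps F)^2g_0$. Averaging this inequality gives $F=0$.

\subsection{Statement of results}

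We use the definitions of \cite{DKSU}.

\begin{deft}
A compact manifold $(M_0,g_0)$ is \emph{simple} if its boundary is strictly
convex and every exponential map $\exp_x$ is a diffeomorphism from its domain
onto $M_0$. A compact manifold with boundary $(M,g)$ of dimension $n\geq3$ is
\emph{admissible} if $M\subset\R\times M_0$ and $g=c\,(dt^2+g_0)$, where
$(M_0,g_0)$ is simple of dimension $n-1$ and $c$ is smooth and positive.
\end{deft}

The main result is \cite[Theorem 3]{DKSU}.

\begin{MainThm}\label{thm:q}
Suppose that $(M,g)$ is admissible and $q_1,q_2\in C^\infty(M)$. Then
$\Lambda_{g,q_1}=\Lambda_{g,q_2}$ implies $q_1=q_2$.
\end{MainThm}

Apart from basic elliptic theory, the proof uses only the textbook facts on
simple manifolds listed in the appendix. It keeps the outline of \cite{DKSU}
and their choice of phase and amplitude. The correction term is found with
H\"ahner's shifted Fourier series \cite{Ha}, and our induction on moments is a
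form of the differentiation argument of \cite{DKLS}. At the boundary we use
oscillating Dirichlet data, an idea that goes back to \cite{KV}; see also
\cite{Br,KY}.

The perturbation $(1+\eps F)^2g_0$ is due to Ivanov \cite{Iv}. He deduced the
injectivity of the ray transform from a volume monotonicity theorem, whose
proof passes through Finsler metrics and occupies most of his paper. We observe
that this theorem can be bypassed with the averaging that Croke \cite{Cr} used
for conformal boundary rigidity. We have not seen the resulting argument in
print.

The other two uniqueness results of \cite{DKSU}, their Theorems 5 and 4, can be
proved in the same way.

\begin{MainThm}\label{thm:c}
Suppose that $(M,g)$ is admissible and $c\in C^\infty(M)$ is positive. Then
$\Lambda_{cg,0}=\Lambda_{g,0}$ implies $c=1$.
\end{MainThm}

Write $\ip{\cdot}{\cdot}$ for the complex bilinear extension of the metric. For
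a smooth complex $1$-form $A$ let
\[
 \cL_{g,A,q}u=-\Delta_gu-2i\ip{A}{du}
 +\big(\ip{A}{A}-i\operatorname{div}A+q\big)u,
\]
and let $\Lambda_{g,A,q}$ send the boundary value of a solution $u$ to
$\partial_\nu u+iA(\nu)u$.

\begin{MainThm}\label{thm:A}
Suppose that $(M,g)$ is admissible and that $A_j,q_j$ are smooth. Then
$\Lambda_{g,A_1,q_1}=\Lambda_{g,A_2,q_2}$ implies $dA_1=dA_2$ and $q_1=q_2$.
\end{MainThm}

Section \ref{sec:cgo} constructs the special solutions, and Section
\ref{sec:uniq} derives Theorems \ref{thm:q} and \ref{thm:c}. The results on the
ray transform and on boundary values that are used there are proved in Sections
\ref{sec:ray} and \ref{sec:bdry}. Section \ref{sec:mag} is devoted to Theorem
\ref{thm:A} and plays no part in the other two proofs.

\section{Complex geometrical optics}\label{sec:cgo}

On any Riemannian manifold, $L=-\Delta+q$ satisfies
\begin{equation}\label{wkb}
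 e^{\tau\Phi}L(e^{-\tau\Phi}a)=-\tau^2\ip{d\Phi}{d\Phi}a+\tau T_\Phi a+La,
\end{equation}
where $T_\Phi a=2\ip{d\Phi}{da}+(\Delta\Phi)a$. In this section the metric is
the product $e=dt^2+g_0$. After enlarging $M_0$ slightly, we may assume from
now on that $M\subset(-\ell,\ell)\times M_0^\circ$ for some $\ell>0$. We write
$\|\cdot\|$ for $L^2$ norms.

\subsection{The correction term}

\begin{lem}\label{lem:solve}
For real $\tau$ with $|\tau|$ large and $h\in L^2(M)$, the equation
$e^{\tau t}L(e^{-\tau t}w)=h$ has a solution $w\in H^2(M)$ with
$\|w\|\leq C|\tau|^{-1}\|h\|$.
\end{lem}

\begin{proof}
Extend $q$ and $h$ by zero to $(-\ell,\ell)\times M_0$. Let $e_j$ be a basis of
Dirichlet eigenfunctions of $-\Delta_{g_0}$, with eigenvalues $\lambda_j$. The
functions $e^{i\kappa t}e_j$ with $\kappa\in\frac\pi\ell(\Z+\frac12)$ form an
orthogonal basis of $L^2$. The operator
$e^{\tau t}(-\Delta)e^{-\tau t}=-(\partial_t-\tau)^2-\Delta_{g_0}$ multiplies
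them by the numbers
\[
 \kappa^2+\lambda_j-\tau^2+2i\kappa\tau,
\]
whose modulus is at least $\pi|\tau|/\ell$. Dividing by these numbers gives a
right inverse $G$ of norm at most $\ell/(\pi|\tau|)$. Take
$w=G(1+qG)^{-1}h$. It lies in $H^2(M)$ by interior elliptic regularity.
\end{proof}

\subsection{The phase and the amplitude}

Fix $\omega\in\partial M_0$. Since $M_0$ is simple, the polar normal
coordinates $(r,\theta)$ centered at $\omega$ cover $M_0^\circ$, with $\theta$
in the open hemisphere of inward directions. Write
$dV_{g_0}=J\,dr\,d\theta$ and
\[
 z=t+ir,\qquad D=\partial_t+i\partial_r .
\]

\begin{prop}\label{prop:cgo}
Let $k\geq0$ be an integer and $b(\theta)$ a smooth function. For real $\tau$
with $|\tau|$ large, $Lu=0$ has a solution in $H^2(M)$ of the form
\[
 u=e^{-\tau z}\big(J^{-1/2}z^kb(\theta)+R\big),\qquad \|R\|=O(|\tau|^{-1}).
\]
\end{prop}

\begin{proof}
We have $\ip{dz}{dz}=0$ and $\Delta z=iJ^{-1}\partial_rJ$, so
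$T_z=2J^{-1/2}DJ^{1/2}$. Since $Dz=0$, the function $a=J^{-1/2}z^kb$ satisfies
$T_za=0$, and \eqref{wkb} reduces to $L(e^{-\tau z}a)=e^{-\tau z}La$. Apply
Lemma \ref{lem:solve} with $h=-e^{-i\tau r}La$ and put $R=e^{i\tau r}w$.
\end{proof}

\section{Uniqueness results}\label{sec:uniq}

We will use the usual formula for a conformal change. If
$\mu=c^{(n-2)/4}$ and $q_c=\mu^{-1}\Delta_g\mu$, then
\begin{equation}\label{conf}
 \cL_{cg,q}(\mu^{-1}w)=(c\mu)^{-1}\cL_{g,\,cq+q_c}w,
 \qquad dV_{cg}=c\mu^2\,dV_g .
\end{equation}

\subsection{Recovering a potential}

\begin{proof}[Proof of Theorem \ref{thm:q}]
Let $u_j\in H^1(M)$ solve $\cL_{g,q_j}u_j=0$. By Green's formula and the
symmetry of the DN map,
\[
 \int_M(q_1-q_2)u_1u_2\,dV_g
 =\int_{\partial M}u_2\,(\Lambda_{g,q_1}-\Lambda_{g,q_2})u_1\,dS=0 .
\]
Proposition \ref{prop:flat} then shows that $q_1-q_2$ vanishes to infinite
order on $\partial M$. Thus $f=c(q_1-q_2)$, extended by zero, belongs to
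$C_0^\infty(\R\times M_0^\circ)$. Since $g=ce$, formula \eqref{conf} turns the
identity above into
\[
 \int fw_1w_2\,dV_e=0\qquad\text{whenever }\cL_{e,\,cq_j+q_c}w_j=0\text{ in }M .
\]
Take $w_1$ from Proposition \ref{prop:cgo} with parameters $(\tau,k,b)$, and
$w_2$ with parameters $(-\tau,0,1)$. As $\tau\to\infty$ we get
$\int fz^kb\,dt\,dr\,d\theta=0$. Since $b$ and $\omega$ are arbitrary,
\begin{equation}\label{planes}
 \iint f(t,\gamma(r))\,(t+ir)^k\,dt\,dr=0,\qquad k=0,1,2,\dots,
\end{equation}
for every unit speed geodesic $\gamma$ of $M_0$ joining two boundary points.

Consider the moments $F_k(x)=\int t^kf(t,x)\,dt$, which lie in
$C_0^\infty(M_0^\circ)$. Suppose that $F_j=0$ for all $j<k$. Expanding
$(t+ir)^k$, we see that \eqref{planes} says $\int_\gamma F_k\,ds=0$ for all
$\gamma$. By Proposition \ref{prop:ray}, $F_k=0$. So all moments of the
compactly supported function $f(\cdot,x)$ vanish, and $f=0$.
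\end{proof}

\subsection{Recovering a conformal factor}

\begin{proof}[Proof of Theorem \ref{thm:c}]
By \eqref{conf}, the assumption reads
\begin{equation}\label{dnconf}
 c^{-1/2}\mu^{-1}\big(\Lambda_{g,q_c}(\mu h)-h\,\partial_\nu\mu\big)
 =\Lambda_{g,0}h .
\end{equation}
Take $h=\chi e^{-i\tau\psi}$ as in Lemma \ref{lem:layer}. That lemma gives, for
any $q$,
\[
 \Lambda_{g,q}(\chi e^{-i\tau\psi})
 =e^{-i\tau\psi}(\tau\chi+\partial_\nu a_0)+O(\tau^{-1})
 \quad\text{in }L^2(\partial M),
\]
with $a_0$ independent of $q$. The terms of order $\tau$ in \eqref{dnconf} show
that $c=1$ on $\partial M$. Then
$h\,\partial_\nu\mu=(\Lambda_{g,q_c}-\Lambda_{g,0})h=O(\tau^{-1})$, so
$\partial_\nu\mu=0$. Hence $\Lambda_{g,q_c}=\Lambda_{g,0}$, and Theorem
\ref{thm:q} gives $q_c=0$. Thus $\mu$ is harmonic with boundary value $1$, and
$\mu=1$.
\end{proof}

\section{Geodesic ray transform}\label{sec:ray}

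Let $(M_0,g_0)$ be simple, of dimension $m\geq2$. We denote by $ds$ the arc
length and by $|\sigma|$ the length of a curve $\sigma$, both for $g_0$.

\begin{prop}\label{prop:ray}
If $F\in C_0^\infty(M_0^\circ)$ and $\int_\gamma F\,ds=0$ for every maximal
geodesic $\gamma$, then $F=0$.
\end{prop}

\begin{proof}
We may assume that $F$ is real. Fix $\eps>0$ so small that
$g_\eps=(1+\eps F)^2g_0$ is simple (what we need of this is also contained in
Lemma \ref{lem:min}). Let $\sigma$ be a maximal geodesic of $g_\eps$, and let
$\gamma$ be the geodesic of $g_0$ with the same endpoints. Each curve minimizes
length for its own metric, so
\begin{equation}\label{chain}
 |\sigma|+\eps\int_\sigma F\,ds\ \leq\ |\gamma|+\eps\int_\gamma F\,ds
 \ =\ |\gamma|\ \leq\ |\sigma| .
\end{equation}
Therefore $\int_\sigma F\,ds\leq0$. In other words, $F/(1+\eps F)$ has
nonpositive integral with respect to $g_\eps$-arc length over every maximal
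geodesic of $g_\eps$. Santal\'o's formula \eqref{santalo}, applied to $g_\eps$
and to $g_0$, gives
\[
 \int_{M_0}F(1+\eps F)^{m-1}\,dV_{g_0}\leq0,\qquad \int_{M_0}F\,dV_{g_0}=0 .
\]
Hence $F\big((1+\eps F)^{m-1}-1\big)$ has nonpositive integral. Since $m\geq2$,
this function is positive wherever $F\neq0$. So $F=0$.
\end{proof}

\section{Boundary determination}\label{sec:bdry}

Here $(M,g)$ is any compact manifold with boundary, and $0$ is not a Dirichlet
eigenvalue of the operators considered. Near $\partial M$ we use boundary
normal coordinates $(y,\rho)$, where $y\in\partial M$ and $\rho$ is the
distance to $\partial M$. Let $\psi$ be a real function with $|d\psi|=1$ on an
open set $U\subset\partial M$, and let $\chi\in C_0^\infty(U)$. Such a $\psi$
exists near any boundary point, and its differential there can be any unit
covector: take the distance in $\partial M$ from a nearby point.

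\begin{lem}\label{lem:layer}
Let $N\geq2$. As $\tau\to+\infty$, the solution of $\cL_{g,q}u=0$ with boundary
value $\chi e^{-i\tau\psi}$ satisfies
\[
 u=e^{-\tau\Phi}(a_0+\tau^{-1}a_1+\dots+\tau^{-N}a_N)+O(\tau^{-N})
 \quad\text{in }H^2(M).
\]
Here $\Phi=i\psi+\rho+O(\rho^2)$, and the $a_j$ are smooth functions supported
in a collar over $\operatorname{supp}\chi$ on which $\re\Phi\geq\rho/2$. On
$\partial M$ one has $a_0=\chi$ and $a_j=0$ for $j\geq1$. Neither $\Phi$ nor
$a_0$ depends on $q$, and replacing $\psi$ by $-\psi$ replaces $\Phi$ by
$\overline\Phi$.
\end{lem}

\begin{proof}
Write $L=\cL_{g,q}$ and $a_{-1}=0$. We look for polynomials $\Phi,a_j$ in
$\rho$, with coefficients depending on $y$ and with the stated initial terms,
such that
\[
 \ip{d\Phi}{d\Phi}=O(\rho^{N+2}),\qquad
 T_\Phi a_j+La_{j-1}=O(\rho^{N+2})\quad(0\leq j\leq N).
\]
The first equation holds at $\rho=0$ because $|d\psi|=1$. Since
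$\partial_\rho\Phi=1$ at $\rho=0$, every other Taylor coefficient of the left
sides, say that of $\rho^l$, equals $2(l+1)$ times the coefficient of
$\rho^{l+1}$ in the unknown, plus terms already found. So the equations can be
solved recursively. Multiply the $a_j$ by a cutoff in $\rho$ which equals $1$
near $0$, and put $a=\sum\tau^{-j}a_j$. By \eqref{wkb},
\[
 |L(e^{-\tau\Phi}a)|\leq C(\tau^2\rho^{N+2}+\tau^{-N})e^{-\tau\rho/2}
 \leq C\tau^{-N}.
\]
As $u-e^{-\tau\Phi}a$ vanishes on $\partial M$, the $H^2$ estimate for the
Dirichlet problem completes the proof.
\end{proof}

\begin{prop}\label{prop:flat}
Let $f\in C^\infty(M)$. If $\int_Mfu_1u_2\,dV=0$ whenever $\cL_{g,q_j}u_j=0$,
then $f$ vanishes to infinite order on $\partial M$.
\end{prop}

\begin{proof}
Suppose that $f=\rho^k\beta$ near $\partial M$ with $\beta$ smooth, as is the
case for $k=0$. Apply Lemma \ref{lem:layer} with $N=k+2$, using $\psi$ for
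$u_1$ and $-\psi$ for $u_2$. The substitution $\rho=s/\tau$ and dominated
convergence give
\[
 0=\lim_{\tau\to\infty}\tau^{k+1}\int_Mfu_1u_2\,dV
 =\int_0^\infty s^ke^{-2s}\,ds\int_{\partial M}\beta\chi^2\,dS .
\]
Varying $\chi$ shows that $\beta=0$ on $\partial M$, so $k$ can be increased by
one.
\end{proof}

The proofs of Theorems \ref{thm:q} and \ref{thm:c} are now complete.

\section{Magnetic potentials}\label{sec:mag}

Adding a vector field $X$ to $L$ only replaces $T_\Phi$ by $T_\Phi-X\Phi$ in
\eqref{wkb}. So Lemma \ref{lem:layer} holds for magnetic operators, with the
same proof. Lemma \ref{lem:solve} and Proposition \ref{prop:ray} need the two
counterparts below.

\subsection{Two lemmas}

Let $\Omega=(-\ell,\ell)\times W$ with the product metric, where
$W\Subset M_0^\circ$ is an open set such that $M\subset\Omega$. The first lemma
uses the convexified weight of \cite{KSU,DKSU}.

\begin{lem}\label{lem:solveA}
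Let $L=-\Delta+X+q$ have smooth coefficients on $\overline\Omega$. For $|\tau|$
large and $h\in L^2(\Omega)$, the equation $e^{\tau t}L(e^{-\tau t}w)=h$ has a
solution $w\in H^2_{\rm loc}(\Omega)$ with
$|\tau|\|w\|_{L^2(\Omega)}+\|dw\|_{L^2(M)}\leq C\|h\|$.
\end{lem}

\begin{proof}
Let $\varphi=\tau t+Kt^2/2$ with $K\geq1$, and take $|\tau|$ so large that
$|\varphi'|\geq|\tau|/2\geq\sqrt K$ on $\Omega$. The operator
$P=e^\varphi\Delta e^{-\varphi}$ has symmetric part $S=\Delta+\varphi'^2$ and
skew part $-2\varphi'\partial_t-K$. Their commutator is
$4K(\varphi'^2-\partial_t^2)$. Thus for $v\in C_0^\infty(\Omega)$,
\[
 \|Pv\|^2\geq\|Sv\|^2+4K\|\varphi'v\|^2 .
\]
Also
$\|dv\|^2=\|\varphi'v\|^2-\int(Sv)\bar v\leq2\|\varphi'v\|^2+\|Sv\|^2/(4K)$, so
\[
 K\big(\|dv\|^2+\|\varphi'v\|^2\big)\leq\|Pv\|^2 .
\]
Fix $K$ large enough to absorb the terms coming from $X+q$. Since $e^{Kt^2/2}$
is bounded above and below, we obtain
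$|\tau|\|v\|\leq C\|e^{\tau t}L(e^{-\tau t}v)\|$. The same holds for the formal
adjoint, and duality gives a solution with $|\tau|\|w\|\leq C\|h\|$. It is in
$H^2_{\rm loc}$ by elliptic regularity. To bound $dw$, pair the equation with
$\eta^2\bar w$, where $\eta\in C_0^\infty(\Omega)$ is real and equals $1$ on
$M$, and integrate by parts.
\end{proof}

The second lemma is a known result \cite{AR}. We prove it by the comparison
\eqref{chain}; a related argument gives a nonlinear rigidity theorem in
\cite[Theorem 6.1]{DPSU}.

\begin{lem}\label{lem:rayA}
Let $\alpha$ be a smooth $1$-form with compact support in $M_0^\circ$. If
$\int_\gamma\alpha=0$ for every maximal geodesic $\gamma$, then $\alpha=dp$ for
some $p\in C_0^\infty(M_0^\circ)$.
\end{lem}

\begin{proof}
We may assume that $\alpha$ is real. The unit speed extremals of
$|\sigma|+\eps\int_\sigma\alpha$ solve
$\nabla_{\dot\sigma}\dot\sigma=\eps Y\dot\sigma$, where
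$\ip{Yv}{w}=d\alpha(w,v)$. For small $\eps>0$ they are minimizers, by Lemma
\ref{lem:min}. If $\sigma$ is a maximal extremal and $\gamma$ is the geodesic
with the same endpoints, then
\[
 |\sigma|+\eps\int_\sigma\alpha\leq|\gamma|+\eps\int_\gamma\alpha
 =|\gamma|\leq|\sigma| ,
\]
so $\int_\sigma\alpha\leq0$. By Santal\'o's formula for the flow of extremals,
the integral of $\int_\sigma\alpha$ over all $\sigma$ equals
$\int_{SM_0}\alpha(v)=0$. Hence $\int_\sigma\alpha=0$ and $|\sigma|=|\gamma|$
for every $\sigma$. So every extremal is a geodesic, and $Y=0$. Since $M_0$ is
a ball, $\alpha=dp$. The function $p$ is constant near the connected set
$\partial M_0$, and we subtract this constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

The steps are those of \cite{DKSU}, with the attenuation removed as in
\cite{Ce,KrU}. Recall that $\cL_{g,A+dp,q}=e^{-ip}\cL_{g,A,q}e^{ip}$, and that
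this gauge change preserves the DN map if $p|_{\partial M}=0$. We may therefore
assume that $A_j(\partial_\rho)=0$ near $\partial M$. Put
\[
 L_j=\cL_{g,A_j,q_j},\quad A=A_1-A_2,\quad
 Q=\ip{A}{A_1+A_2}+q_1-q_2 .
\]
The transpose of $L_2$ is $L_2'=\cL_{g,-A_2,q_2}$, and it has no Dirichlet
kernel either. Let $L_1u=0$ and $L_2'v=0$. By Green's formula,
\[
 \int_M\big(\ip{du+iA_ju}{dv-iA_jv}+q_juv\big)\,dV
 =\int_{\partial M}v\,\Lambda_{g,A_j,q_j}u\,dS
\]
for $j=1$. This is also true for $j=2$, where the left side depends on $u$ only
through its boundary value. Subtracting gives
\begin{equation}\label{identA}
 \int_M\big(i\ip{A}{u\,dv-v\,du}+Quv\big)\,dV=0 .
\end{equation}

\emph{Step 1: the boundary.} Let $A=\rho^k\alpha$ near $\partial M$, and if
$k\geq1$ let $Q=\rho^{k-1}\beta$, with $\alpha,\beta$ smooth. Take $u$ and $v$
from Lemma \ref{lem:layer}, with $\psi$ and $-\psi$ and with $N=k+2$. The
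leading term of $i\ip{A}{u\,dv-v\,du}$ is $-2\tau\ip{A}{d\im\Phi}uv$. Multiply
\eqref{identA} by $\tau^k$ and pass to the limit as in Proposition
\ref{prop:flat}. On $\partial M$ this gives $\ip{\alpha}{d\psi}=0$ if $k=0$,
and $\beta=k\ip{\alpha}{d\psi}$ if $k\geq1$. Since $\alpha$ is tangential and
$d\psi$ can be any unit covector, $\alpha$ and $\beta$ vanish on $\partial M$.
By induction $A$, $Q$ and $q_1-q_2$ vanish to infinite order there.

Formula \eqref{conf} remains true with the same magnetic potential on both
sides, and it preserves the form of \eqref{identA}. So we may now assume that
$g=e$. Extend $A_j$ and $q_j$ smoothly, with compact support in
$\R\times M_0^\circ$, so that $A_1=A_2$ and $q_1=q_2$ outside $M$.

\emph{Step 2: special solutions.} In the coordinates $(z,\theta)$ of Section
\ref{sec:cgo}, extend $A_j(D)=\ip{A_j}{dz}$ by zero to all $z\in\C$. Let
$\Theta_j$ be the convolution in $z$ of $-iA_j(D)$ with $1/(2\pi z)$, so that
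$D\Theta_j=-iA_j(D)$. The transport operator of $L_j$ for the phase $z$ is
$2J^{-1/2}(D+iA_j(D))J^{1/2}$. Arguing as in Proposition \ref{prop:cgo}, with
Lemma \ref{lem:solveA}, we solve $L_1u=0$ and $L_2'v=0$ in $\Omega$ with
\[
 u=e^{-\tau z}\big(J^{-1/2}e^{\Theta_1}z^kb+R\big),\qquad
 v=e^{\tau z}\big(J^{-1/2}e^{-\Theta_2}+R'\big).
\]
The remainders are $O(\tau^{-1})$ in $L^2(\Omega)$ and $O(1)$ in $H^1(M)$.
Divide \eqref{identA} by $\tau$, let $\tau\to\infty$ and vary $b$. With
$\Theta=\Theta_1-\Theta_2$, this gives
\[
 \iint z^kD(e^\Theta)\,dt\,dr=0\qquad\text{for all }k\text{ and }\theta .
\]

If a smooth function $H$ on $\C$ tends to $0$ at infinity and $DH$ has compact
support, then $H=DH*(2\pi z)^{-1}$. Hence for large $|z|$,
\[
 H(z)=\frac1{2\pi}\sum_{k\geq0}z^{-k-1}\int_\C\zeta^kDH(\zeta).
\]
With $H=e^\Theta-1$ we find that $e^\Theta=1$, and so $\Theta=0$, for large
$|z|$. With $H=\Theta$ we then obtain
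\begin{equation}\label{planesA}
 \iint\big(A(\partial_t)+iA(\dot\gamma)\big)(t,\gamma(r))\,(t+ir)^k\,dt\,dr=0
\end{equation}
for all $k$ and all maximal geodesics $\gamma$. (Similar ways of removing
$e^\Theta$ are familiar from the Euclidean case; see \cite{ER}.)

\emph{Step 3: the magnetic field.} Add \eqref{planesA} with $k=0$ to the same
identity for the reversed geodesic. Proposition \ref{prop:ray} gives
$\int A(\partial_t)\,dt=0$, so $p=\int_{-\infty}^tA(\partial_t)\,dt$ belongs to
$C_0^\infty(\Omega)$. The form $B=A-dp$ has no $dt$ component. It satisfies
\eqref{planesA} too, because $\iint z^kDp\,dt\,dr=0$.

Let $\alpha_k=\int t^kB\,dt$, and suppose that $\alpha_j=0$ for $j<k$. The
identity of degree $k$ and Lemma \ref{lem:rayA} give $\alpha_k=dp_k$ with
$p_k\in C_0^\infty(M_0^\circ)$. After an integration by parts in $r$, the
identity of degree $k+1$ becomes
\[
 \int_\gamma\alpha_{k+1}=i(k+1)\int_\gamma p_k\,ds .
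\]
Reversing $\gamma$ changes the sign of the left side only. So both sides
vanish, and $p_k=0$ by Proposition \ref{prop:ray}. Thus all $\alpha_k$ vanish
and $B=0$. This shows that $A_1-A_2=dp$.

\emph{Step 4: the potential.} Let $\cL_{e,A_2,q_1}\tilde u=0$ and $L_2'v=0$ in
$\Omega$. Then $u=e^{-ip}\tilde u$ solves $L_1u=0$. After an integration by
parts, \eqref{identA} says that
$\int_\Omega vL_2u\,dV=\int_\Omega v(L_2-L_1)u\,dV=0$. Also
$\int_\Omega vL_2(\tilde u-u)\,dV=0$, since $\tilde u-u$ has compact support in
$\Omega$. Adding these gives
\[
 \int_\Omega(q_2-q_1)\tilde uv\,dV=0 .
\]
Choose $\tilde u$ and $v$ as in Step 2, with $\Theta_2$ in place of $\Theta_1$.
The factors $e^{\pm\Theta_2}$ cancel, and we obtain \eqref{planes} for
$f=q_1-q_2$. As in Section \ref{sec:uniq}, $f=0$. \qed

\appendix
\section{Riemannian geometry}

We use the following standard facts; see \cite[Chapter 3]{PSU}. A simple
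manifold $(M_0,g_0)$ is diffeomorphic to a ball. Its maximal geodesics have
finite length, and any two points are joined by a unique geodesic, which
minimizes length. Simplicity persists under a small perturbation of the metric
or a slight enlargement of the manifold.

Let $\partial_+SM_0$ be the set of strictly inward unit vectors at the
boundary, and let $\gamma_v$ be the maximal geodesic issued from $v$.
Santal\'o's formula states that, for continuous $H$ on the unit sphere bundle,
\begin{equation}\label{santalo}
 \int_{SM_0}H=\int_{\partial_+SM_0}
 \Big(\int H(\dot\gamma_v(s))\,ds\Big)\,|\ip{v}{\nu}|\,dv .
\end{equation}
If $H$ is a function on $M_0$, the left side is a positive constant times
$\int_{M_0}H\,dV_{g_0}$. The formula expresses only that the flow preserves the
Liouville measure and that all orbits leave $M_0$. It therefore holds for the
flow in Lemma \ref{lem:rayA} as well. Indeed, the generator of that flow
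differs from the geodesic vector field by an infinitesimal rotation of each
fiber, which is divergence free and vanishes near $\partial M_0$.

\begin{lem}\label{lem:min}
Let the function $F$ and the $1$-form $\alpha$ be real, smooth and compactly
supported in $M_0^\circ$. For small $\eps$, every maximal extremal of
$\int_\sigma(1+\eps F)\,ds+\eps\int_\sigma\alpha$ joins two boundary points and
minimizes this functional among the curves with the same endpoints.
\end{lem}

\begin{proof}
The functional is the length for a Finsler metric which agrees with $g_0$ near
$\partial M_0$. Geodesics of $g_0$ leave $M_0$ within a bounded time. By
continuous dependence on $\eps$, so do the extremals.

Let $E_\eps(v)$ be the pair of endpoints of the extremal issued from
$v\in\partial_+SM_0$. By simplicity, $E_0$ is a diffeomorphism onto the set of
pairs of distinct boundary points. Almost tangential geodesics stay near
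$\partial M_0$, so $E_\eps=E_0$ outside a fixed compact set. Since extremals
exit transversally, $E_\eps\to E_0$ in $C^1$. Hence $E_\eps$ is a
diffeomorphism for small $\eps$, and two distinct boundary points are joined by
exactly one extremal. They are also joined by a minimizer, which is an extremal
because the boundary is strictly convex.
\end{proof}

\end{document}
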